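# Baire Category, Borel Measures, and the Preservation of Projective Limits by Functors of Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine on which classes of spaces the functors of non-deterministic, probabilistic and mixed choice preserve countable projective limits. Under mild closure conditions on the class, the Hoare hyperspace, valuation, sublinear prevision, fork and $\mathbf A$-valuation functors preserve those limits if and only if the limits are completely Baire. The probability valuation functor preserves them if and only if bounded continuous valuations on the limits extend to Borel measures. For Hausdorff spaces and for second-countable $T_0$ spaces, the exact condition for the Hoare functor is that countable products be completely Baire. No property of individual spaces can replace it. We also treat lenses and powercones, and we answer the three questions that conclude Goubault-Larrecq's paper on the subject.

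## 1. Introduction

The abstract Mittag-Leffler theorem [3] says that an inverse sequence of complete metric spaces and uniformly continuous maps with dense range has a limit with dense projections. Like Kolmogorov's extension theorem, it expresses that a functor preserves a projective limit. Building on [9], Goubault-Larrecq [10] studied such preservation for the hyperspace, valuation and prevision functors that model choice in semantics. For countable systems with arbitrary bonding maps, his theorems on angelic choice require locally compact sober spaces. He also showed that failures occur inside every space that is not completely Baire, and he left open where the true condition lies between these two bounds.

We close this gap. Consider a class of spaces that contains a point and is closed under open and closed subspaces, products with $\mathbb N$, and non-Hausdorff mapping cylinders. The Hoare functor, and with it the valuation, sublinear prevision, fork and $\mathbf A$-valuation functors, preserves countable projective limits of spaces in the class *if and only if those limits are completely Baire* (Theorem 4.5). No separation axiom is needed. For Hausdorff or second-countable $T_0$ spaces, cylinders are unnecessary and it suffices to test countable products (Theorem 5.3). For bounded valuations there is a parallel equivalence, with measure in place of category (Theorem 6.1). As applications, the Hoare powercone preserves countable limits of LCS-complete spaces, and the Plotkin powercone preserves countable limits of quasi-Polish spaces, whatever the bonding maps (Theorem 7.4).

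The closest earlier work, besides [10], is by Kou, Lyu and Yang [14]. Following de Brecht and Kawai [6], they handle the Hoare functor on decreasing sequences of open subsets of one completely Baire space. To show that certain spaces are LCS-complete, they also build a stratified space, which is our telescope in the case of inclusion maps. Links between Baire category and the existence of enough points are familiar in locale theory, see Plewe [16] and Heckmann [11].

**Outline.** Section 2 fixes notation and lists the results we import. Section 3 reduces most functors to a question about closed sets. Section 4 answers that question for arbitrary spaces, and Section 5 for Hausdorff and second-countable spaces. Section 6 is about bounded valuations, Section 7 about lenses and powercones, and Section 8 about consonance. Section 9 concludes.

## 2. Preliminaries

We follow the terminology of [10]. Compactness does not include separation, $\uparrow A$ is the upward closure of $A$ in the specialization preordering, and $\mathbb N$ is discrete. We write $\mathcal OX$ for the lattice of open subsets of $X$, and $\mathcal LX$ for the lattice of lower semicontinuous maps $X\to[0,\infty]$. The *lift* $X_\bot$ has one new point $\bot$, whose only neighborhood is $X_\bot$.

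A space is *completely Baire* if all its closed subspaces are Baire. It is *LCS-complete* if it is homeomorphic to a $G_\delta$ subspace of a locally compact sober space. Such spaces are sober, and the second-countable ones are exactly the quasi-Polish spaces [5]. A $\mathbf\Pi^0_2$ subset is a countable intersection of sets $C\cup V$ with $C$ closed and $V$ open.

A projective system $(p_{ij}\colon X_j\to X_i)_{i\sqsubseteq j}$ has limit $X$ and projections $p_i$. Every $U\in\mathcal OX$ is the union of the monotone net $(p_i^{-1}(U_i))_i$, where $U_i$ is the largest open set with $p_i^{-1}(U_i)\subseteq U$. Hence every closed set $F$ equals $\bigcap_i p_i^{-1}(cl(p_i[F]))$. An *$\omega$-system* is a system indexed by $\mathbb N$, and an *$\omega$-limit* is the limit of one. Systems with a countable cofinal set of indices reduce to these.

We use the following functors, with the topologies given in [10]. The symbol $\bullet$ stands for nothing, "$\le1$" or "$1$".

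- $\mathcal HX$ and $\mathcal QX$ consist of the non-empty closed sets and of the non-empty compact saturated sets. A map $f$ acts by $cl(f[-])$ and by $\uparrow f[-]$, respectively.
- $\mathbf VX$ consists of the continuous valuations, that is, the strict, modular, Scott-continuous maps $\mathcal OX\to[0,\infty]$. Its subbasic open sets are $[U>r]=\{\nu\mid\nu(U)>r\}$. The subspaces $\mathbf V_bX$, $\mathbf V_{\le1}X$, $\mathbf V_1X$ are defined by $\nu(X)<\infty$, $\le 1$, $=1$.
- A *prevision* is a positively homogeneous Scott-continuous map $\Phi\colon\mathcal LX\to[0,\infty]$. It is subnormalized (normalized) if $\Phi(1+h)\le1+\Phi(h)$ (with equality). Valuations are identified with linear previsions. $\mathbb P^\bullet_{\mathtt{DP}}$ and $\mathbb P^\bullet_{\mathtt{AP}}$ give the superlinear and the sublinear previsions. $\mathbb P^\bullet_{\mathtt{ADP}}$ gives the *forks*, the pairs of a superlinear $\Phi^-$ and a sublinear $\Phi^+$ with $\Phi^-(h+h')\le\Phi^-(h)+\Phi^+(h')\le\Phi^+(h+h')$.
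- $\mathcal P\ell^{\mathbf A}X$ consists of the *$\mathbf A$-valuations*. These are the Scott-continuous maps $\alpha\colon\mathcal OX\to\{0,\frac12,1\}$ with $\alpha(\emptyset)=0$ and $\alpha(X)=1$, such that $\alpha(U\cup V)=\alpha(V)$ if $\alpha(U)=0$, and $\alpha(U\cap V)=\alpha(U)$ if $\alpha(V)=1$.
- $\mathcal P\ell X$ consists of the *lenses*, the non-empty compact sets $L$ with $L=\uparrow L\cap cl(L)$. A map $f$ sends $L$ to $\uparrow f[L]\cap cl(f[L])$. The *quasi-lenses* form the subfunctor $\mathcal P\ell^{\mathrm q}$ of $\mathcal Q\times\mathcal H$ given by the pairs $(Q,C)$ with $Q\subseteq\uparrow(Q\cap C)$ and $C\subseteq cl(U\cap C)$ for every open $U\supseteq Q$.
- The Smyth, Hoare and Plotkin *powercones* $\mathcal Q^{cvx}\mathbf V_\bullet$, $\mathcal H^{cvx}\mathbf V_\bullet$, $\mathcal P\ell^{cvx}\mathbf V_\bullet$ retain the convex sets only.

A *thread* for a functor $T$ is a point $(t_i)_i$ of $\lim TX_i$. It is *realized* by $t\in TX$ if $Tp_i(t)=t_i$ for all $i$. The functor *preserves* the limit if the comparison map $TX\to\lim TX_i$ is a homeomorphism.

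**Fact 2.1.** The following results are in [10], at the places indicated.

1. For each functor above other than the powercones, the comparison map is an embedding. Preservation therefore means that every thread is realized (4.2, 6.3, 7.1, 8.1, 8.4, 9.10, 10.3, 14.1).
2. A projective limit of non-empty compact sober spaces is non-empty and compact (Steenrod's theorem [8, Theorem 2.2.20]). If moreover $\uparrow p_{ij}[X_j]=X_i$ for all $i\sqsubseteq j$, then $\uparrow p_i[X]=X_i$ (6.2). $\mathcal Q$ preserves projective limits of sober spaces (6.4).
3. $\mathcal H$ preserves limits of systems of embedding-projection pairs (*ep-systems*), and of systems of sober spaces and proper maps (7.5).
4. $\mathbb P^\bullet_{\mathtt{DP}}$ and $\mathcal Q^{cvx}\mathbf V_\bullet$ preserve exactly the limits that $\mathbf V_\bullet$ preserves (11.4, 11.5). $\mathcal P\ell^{\mathrm q}$ preserves every limit of sober spaces that $\mathcal H$ preserves (8.8).
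5. $\mathbf V_\bullet X$ is sober (5.2). $\mathbf VX$ is locally compact if $X$ is (12.2). $\mathbf V_\bullet$ preserves proper maps (12.11).
6. In a sober space, every intersection of sets $C\cup V$, with $C$ closed and $V$ open, is closed in the Skula topology, hence sober (5.2).

Item 2 settles the case of $\mathcal Q$. We sort the other functors into three groups.

| Group | Functors |
|---|---|
| I | $\mathcal H,\ \mathbf V,\ \mathbb P_{\mathtt{DP}},\ \mathcal Q^{cvx}\mathbf V,\ \mathbb P^\bullet_{\mathtt{AP}},\ \mathbb P^\bullet_{\mathtt{ADP}},\ \mathcal P\ell^{\mathbf A}$ |
| II | $\mathbf V_b$, and $\mathbf V_\bullet,\ \mathbb P^\bullet_{\mathtt{DP}},\ \mathcal Q^{cvx}\mathbf V_\bullet$ with $\bullet$ equal to "$\le1$" or "$1$" |
| III | $\mathcal P\ell^{\mathrm q},\ \mathcal P\ell,\ \mathcal H^{cvx}\mathbf V_\bullet,\ \mathcal P\ell^{cvx}\mathbf V_\bullet$ |

## 3. The general setting

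In this section the index set is any directed set.

**Definition 3.1.** A *closed thread* is a family of closed sets $F_i\subseteq X_i$ with $F_i=cl(p_{ij}[F_j])$ for all $i\sqsubseteq j$. The system is *exact* if, for every closed thread, the set $F=\bigcap_ip_i^{-1}(F_i)$ satisfies $F_i=cl(p_i[F])$ for all $i$.

By Fact 2.1(1), exactness means that $\mathcal H$ preserves the limit. The next lemma is a point-set relative of the dcpo presentations of frames of Vickers and Townsend [19].

**Lemma 3.2.** Given an exact system, let $\Phi_i\colon\mathcal LX_i\to[0,\infty]$ be Scott-continuous maps with $\Phi_i(h)=\Phi_j(h\circ p_{ij})$ for all $i\sqsubseteq j$. There is a Scott-continuous map $\Phi$ on $\mathcal LX$ such that $\Phi(h\circ p_i)=\Phi_i(h)$ for all $i$ and all $h\in\mathcal LX_i$.

*Proof.* For a continuous map $p$, let $p_*(f)$ be the largest lower semicontinuous $k$ with $k\circ p\le f$. Let $M$ be the set of families $\mathbf h=(h_i)_i\in\prod_i\mathcal LX_i$ with $h_i\circ p_{ij}\le h_j$ for all $i\sqsubseteq j$. It is closed under pointwise suprema. Put
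$$|\mathbf h|=\sup_i h_i\circ p_i,\qquad \Psi(\mathbf h)=\sup_i\Phi_i(h_i),\qquad\Phi(f)=\sup_i\Phi_i(p_{i*}(f)).$$
The first two maps are Scott-continuous on $M$. We claim that
$$\Psi(\mathbf h)=\Phi(|\mathbf h|)\quad\text{for all }\mathbf h\in M.\tag{1}$$

By Zorn's lemma, there is a maximal $\mathbf g\ge\mathbf h$ in $M$ with $|\mathbf g|=|\mathbf h|$ and $\Psi(\mathbf g)=\Psi(\mathbf h)$. Let $g'_i=\sup_{j\sqsupseteq i}p_{ij*}(g_j)$, the supremum of a monotone net. For $i\sqsubseteq i'\sqsubseteq j$ we have $p_{ij*}(g_j)\circ p_{ii'}\le p_{i'j*}(g_j)$, so $\mathbf g'\in M$. We also have $\mathbf g'\ge\mathbf g$, and
$$p_{ij*}(g_j)\circ p_i\le g_j\circ p_j,\qquad \Phi_i(p_{ij*}(g_j))\le\Phi_j(g_j).$$
Hence $|\mathbf g'|=|\mathbf g|$ and $\Psi(\mathbf g')=\Psi(\mathbf g)$. By maximality, $p_{ij*}(g_j)\le g_i$ for all $i\sqsubseteq j$.

Fix a real $t>0$. The map $p_{ij}$ sends $\{g_j<t\}$ into $\{g_i<t\}$. If an open set $U$ misses the image of $\{g_j<t\}$, then $t\chi_U\circ p_{ij}\le g_j$. Then $t\chi_U\le g_i$, so $U$ misses $\{g_i<t\}$. Thus the sets $F_i=cl\{g_i<t\}$ form a closed thread. Since $g_i\le t$ on $F_i$, we have $|\mathbf g|\le t$ on $F=\bigcap_ip_i^{-1}(F_i)$. So $p_{i*}(|\mathbf g|)\le t$ on $p_i[F]$, hence on its closure, which is $F_i$ by exactness. As $t$ is arbitrary, $p_{i*}(|\mathbf g|)\le g_i$. The reverse inequality is clear, and (1) follows.

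Let $f$ be the supremum of a directed family $(f^a)_a$. The families $\mathbf h^a=(p_{i*}(f^a))_i$ are directed in $M$, and $|\mathbf h^a|=f^a$ by [10, Lemma 10.2]. By (1), $\Phi(f)=\Psi(\sup_a\mathbf h^a)=\sup_a\Phi(f^a)$.

Finally, given $h\in\mathcal LX_i$, apply (1) to the family equal to $h\circ p_{ij}$ at $j\sqsupseteq i$ and to $0$ elsewhere. This gives $\Phi(h\circ p_i)=\Phi_i(h)$. ∎

**Proposition 3.3.** Every functor of Groups I and II preserves the limit of every exact system.

*Proof.* Apply Lemma 3.2 to a thread of previsions, or to both components of a thread of forks. Each defining law compares two Scott-continuous functions of $(h,h')$. It holds at the pairs $(p_{i*}(h)\circ p_i,\ p_{i*}(h')\circ p_i)$, hence at their directed supremum $(h,h')$. This covers valuations too, and the total mass is unchanged. Smyth powercones follow by Fact 2.1(4).

For a thread of $\mathbf A$-valuations, apply the lemma to $\Phi_i(h)=\alpha_i(\{h>0\})$ and put $\alpha(U)=\Phi(\chi_U)$. Then $\alpha(U)$, $\alpha(U\cup V)$ and $\alpha(U\cap V)$ are the eventual values of $\alpha_i(U_i)$, $\alpha_i(U_i\cup V_i)$ and $\alpha_i(U_i\cap V_i)$. So $\alpha$ is an $\mathbf A$-valuation. ∎

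**Proposition 3.4.** If some functor of Group I or III preserves the limit of the lifted system $(X_{i\bot})_i$, then $(X_i)_i$ is exact.

*Proof.* The lifted system has limit $X_\bot$, and a closed thread $(F_i)_i$ is realized as soon as $(F_i\cup\{\bot\})_i$ is. We therefore rename the lifted spaces $X_i$ and $X$, and consider a closed thread $(F_i)_i$ of non-empty sets.

It suffices to find a Scott-continuous $\alpha\colon\mathcal OX\to[0,\infty]$ such that $\alpha(p_i^{-1}(U))>0$ exactly when $U$ meets $F_i$. Indeed, suppose that $U$ misses $p_i[F]$. Then $p_i^{-1}(U)$ lies in the directed union of the sets $p_j^{-1}(X_j\smallsetminus F_j)$, on which $\alpha$ vanishes, so $U$ misses $F_i$.

For $\mathbf V$, let $\alpha$ realize the valuations equal to $\infty$ on the open sets that meet $F_i$ and to $0$ on the others [10, Lemma 7.3]. This also handles $\mathbb P_{\mathtt{DP}}$ and $\mathcal Q^{cvx}\mathbf V$.

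The maps $\Phi_i^+(h)=\sup_{F_i}h$ form a thread of normalized sublinear previsions. With $\Phi_i^-(h)=h(\bot)$ they form a thread of normalized forks. In either case, take a realization and put $\alpha(U)=\Phi^+(\chi_U)$.

For $\mathcal P\ell^{\mathbf A}$, let $\alpha$ realize the maps equal to $1$ at $X_i$, to $0$ on the open sets that miss $F_i$, and to $\frac12$ elsewhere.

Since $\uparrow F_i=X_i$ is compact, the sets $F_i$ form a thread of lenses and the pairs $(X_i,F_i)$ a thread of quasi-lenses. The closure of a realizing lens, or the second component of a realizing quasi-lens, realizes the closed thread directly.

For powercones, let $C_i\subseteq\mathbf V_\bullet X_i$ be the closure of the convex hull of the Dirac valuations $\delta_x$, $x\in F_i$. The map $x\mapsto\delta_x$ is continuous, the maps $\mathbf V_\bullet p_{ij}$ are affine, and closures of convex sets are convex [10, Fact 13.1]. So $(C_i)_i$ is a thread for $\mathcal H^{cvx}\mathbf V_\bullet$. Each $C_i$ contains the least element of $\mathbf V_\bullet X_i$, which is $0$ or $\delta_\bot$, and the bonding maps preserve that element. So $(C_i)_i$ is also a thread of convex lenses. If $A$ realizes it in either sense, then $\mathbf V_\bullet p_i[A]$ is dense in $C_i$. As $[U>0]$ meets $C_i$ exactly when $U$ meets $F_i$, we can take $\alpha(U)=\sup_{\nu\in A}\nu(U)$. ∎

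## 4. Telescopes and completely Baire limits

The *cylinder* of a continuous map $f\colon Y\to X$ is the subspace $\{(x,y)\mid y=\bot\text{ or }x=f(y)\}$ of $X\times Y_\bot$. The lift $Y_\bot$ is the cylinder of the map from $Y$ to a point. The *telescope* of an $\omega$-system is
$$Z=\Big\{z\in X_0\times\prod_{n\ge1}X_{n\bot}\ \Big|\ \text{for all }n,\ z_{n+1}=\bot\text{ or }z_n=p_{n,n+1}(z_{n+1})\Big\}.$$
Write $\pi_n$ for its projections, and put $W_n=\pi_n^{-1}(X_n)$. The sets $W_n$ are open and decreasing, and their intersection is the limit $X$.

The sets $\pi_n^{-1}(U)$ with $U\in\mathcal OX_n$ are closed under finite intersections, so they form a base of $Z$. The maps
$$e_n\colon X_n\to Z,\qquad e_n(x)=(p_{0n}(x),\dots,p_{nn}(x),\bot,\bot,\dots)$$
are continuous, and $e_n\circ p_{n,n+1}\le e_{n+1}$.

**Lemma 4.1.**

1. $Z$ is an $\omega$-limit of spaces $Z_n$, where $Z_0=X_0$ and $Z_{n+1}$ is the cylinder of a map $X_{n+1}\to Z_n$.
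2. If every $X_n$ is locally compact and sober, then so is $Z$, and $X$ is LCS-complete.

*Proof.* 1. Let $Z_n$ be the projection of $Z$ onto the coordinates $0,\dots,n$. The required map is $x\mapsto(p_{k,n+1}(x))_{k\le n}$.

2. Since the $X_n$ are $T_0$, the space $Z$ is cut out of a sober product by the following implications, for $n\in\mathbb N$ and $U\in\mathcal OX_n$:
$$z_{n+1}\in p_{n,n+1}^{-1}(U)\Rightarrow z_n\in U,\qquad (z_n\in U\text{ and }z_{n+1}\ne\bot)\Rightarrow z_{n+1}\in p_{n,n+1}^{-1}(U).$$
It is sober by Fact 2.1(6). For $K$ compact saturated in $X_n$, the set $\pi_n^{-1}(K)=\uparrow e_n[K]$ is compact. So $Z$ is locally compact. ∎

**Proposition 4.2.** An $\omega$-system whose telescope is completely Baire is exact.

*Proof.* Given a closed thread $(F_n)_n$, the set
$$E=\{z\in Z\mid z_n\in F_n\cup\{\bot\}\text{ for all }n\}$$
is closed and contains every $e_n[F_n]$. A basic open set $\pi_m^{-1}(U)$ meets $E$ exactly when $U$ meets $F_m$. In that case, for every $k\ge m$ there is an $x\in F_k$ with $p_{mk}(x)\in U$, and $e_k(x)$ lies in $E\cap W_k\cap\pi_m^{-1}(U)$.

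Hence every $E\cap W_n$ is dense in $E$. Since $E$ is Baire, $E\cap X=\bigcap_np_n^{-1}(F_n)$ is dense in $E$. It therefore meets $p_m^{-1}(U)$ whenever $U$ meets $F_m$. ∎

In the other direction, we strengthen the necessary condition of [10, Lemma 7.11] from the spaces to their limits. Membership in an open subset of the limit is witnessed at some finite stage, and we record that stage in an extra coordinate.

**Proposition 4.3.** Let $(X_n)_n$ be an $\omega$-system. If every $\omega$-system whose $n$th space is open in $X_n\times\mathbb N^{n+1}$ is exact, then $X$ is completely Baire.

*Proof.* Let $F$ be closed in $X$, and let $G_k$, $k\in\mathbb N$, be open sets with $G_k\cap F$ dense in $F$. Write $G_k=\bigcup_mp_m^{-1}(G_{k,m})$ with $G_{k,m}$ open in $X_m$. Define
$$Y_n=\{(y,m_0,\dots,m_n)\in X_n\times\mathbb N^{n+1}\mid p_{m_kn}(y)\in G_{k,m_k}\text{ for all }k\le n\text{ with }m_k\le n\},$$
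$$D_n=\{(x_n,m_0,\dots,m_n)\mid x\in F,\ x_{m_k}\in G_{k,m_k}\text{ for all }k\le n\}\subseteq Y_n.$$
Each $Y_n$ is open. Applying $p_{n,n+1}$ and dropping the last integer maps $Y_{n+1}$ into $Y_n$, and $D_{n+1}$ into $D_n$.

The image of $D_{n+1}$ is dense in $D_n$. Indeed, take a point $(x_n,m_0,\dots,m_n)$ of $D_n$ and an open neighborhood $V$ of $x_n$. The open set
$$p_n^{-1}(V)\cap\bigcap_{k\le n}p_{m_k}^{-1}(G_{k,m_k})$$
meets $F$, so it contains a point $x'$ of $F\cap G_{n+1}$. For some $m$, the point $(x'_{n+1},m_0,\dots,m_n,m)$ is then in $D_{n+1}$. Therefore $(cl(D_n))_n$ is a closed thread of $(Y_n)_n$.

Now let a basic open set $p_n^{-1}(V)$ meet $F$. It meets $F\cap G_0\cap\dots\cap G_n$, so $V\times\mathbb N^{n+1}$ meets $D_n$. By exactness, there are $x\in X$ and $(m_k)_{k\in\mathbb N}$ such that $x_n\in V$ and $(x_l,m_0,\dots,m_l)\in cl_{Y_l}(D_l)$ for all $l$. Then $x_l\in cl(p_l[F])$ for all $l$, so $x\in F$. Taking $l\ge k,m_k$ in the definition of $Y_l$ shows that $x\in G_k$. Hence $F\cap\bigcap_kG_k$ is dense in $F$. ∎

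**Definition 4.4.** A class $\mathcal C$ of spaces is *admissible* if it contains the one-point space and is closed under homeomorphisms, open subspaces, closed subspaces, products with $\mathbb N$, and cylinders of maps between its members. A functor *preserves $\omega$-limits over* a class if it preserves the limit of every $\omega$-system of spaces of that class. The limit need not belong to the class.

For example, the locally compact sober spaces form an admissible class. This follows from Lemma 4.1(2), since a cylinder is the telescope of a system $X\leftarrow Y\leftarrow\emptyset\leftarrow\cdots$.

**Theorem 4.5.** For an admissible class $\mathcal C$, the following are equivalent:

1. every $\omega$-limit of spaces of $\mathcal C$ is completely Baire;
2. every $\omega$-system of spaces of $\mathcal C$ is exact;
3. every functor of Groups I and II preserves $\omega$-limits over $\mathcal C$;
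4. some functor of Group I or III preserves $\omega$-limits over $\mathcal C$.

*Proof.* $1\Rightarrow2$ follows from Lemma 4.1(1) and Proposition 4.2, and $2\Rightarrow1$ from Proposition 4.3. The implication $2\Rightarrow3$ is Proposition 3.3, and $3\Rightarrow4$ is trivial. Since $\mathcal C$ is closed under lifts, $4\Rightarrow2$ follows from Proposition 3.4. ∎

We do not know whether the LCS-complete spaces are closed under cylinders, so we treat them directly. In the strong Choquet game, $\beta$ plays points $x_k$ and open sets $V_k$, and $\alpha$ answers with open sets $U_k$, subject to $x_k\in U_k\subseteq V_k\subseteq U_{k-1}$. A space is *compactly Choquet-complete* if $\alpha$ has a strategy that makes $(U_k)_k$ a base of open neighborhoods of a non-empty compact saturated set. Every LCS-complete space has this property [5, Section 9].

**Proposition 4.6.** Every $\omega$-system of sober, compactly Choquet-complete spaces is exact. In particular, this holds for LCS-complete spaces.

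*Proof.* Let $(F_n)_n$ be a closed thread and let an open set $U$ meet $F_m$. We may assume $m=0$. We play one game in each $X_n$, starting at round $n$, with $\alpha$ following such a strategy. Write $U_{n,k}$ for the answer of $\alpha$ in $X_n$ at round $k$. Put $U_{0,-1}=U$, and $U_{n,n-1}=X_n$ for $n\ge1$.

Round $k$ uses a point $x^k\in F_k$, starting with $x^0\in U\cap F_0$. For $n=0,\dots,k$ in turn, $\beta$ plays the point $p_{nk}(x^k)$ and the set
$$U_{n,k-1}\cap p_{n-1,n}^{-1}(U_{n-1,k}),$$
omitting the second term if $n=0$. Since $U_{k,k}$ meets $F_k$, we can then choose $x^{k+1}\in F_{k+1}$ with $p_{k,k+1}(x^{k+1})\in U_{k,k}$. Its image in $X_n$ lies in $U_{n,k}$ for every $n\le k$, so the next round is legal.

The compact saturated set $Q_n=\bigcap_kU_{n,k}$ meets $F_n$, because each of its basic neighborhoods does. Moreover $p_{n,n+1}[Q_{n+1}]\subseteq Q_n$. By Fact 2.1(2) and (6), the limit of the spaces $Q_n\cap F_n$ has a point $x$. It lies in $\bigcap_np_n^{-1}(F_n)$, and $x_0\in U$. ∎

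This answers the first question of [10, Section 16] positively.

## 5. Hausdorff spaces and second-countable spaces

Cylinders are rarely Hausdorff, so we now remove them from the hypotheses. We do so for spaces $Y$ whose diagonal is $\mathbf\Pi^0_2$ in $Y\times Y$. Hausdorff spaces qualify. So do second-countable $T_0$ spaces, where $x=y$ means that $x$ and $y$ lie in the same members of a countable base.

The first part of the following lemma is due to de Brecht [4].

**Lemma 5.1.** Completely Baire spaces are closed under $\mathbf\Pi^0_2$ subspaces and under images by open continuous surjections.

*Proof.* Closed subsets of $\mathbf\Pi^0_2$ subspaces are $\mathbf\Pi^0_2$, so we need only show that a set $A=\bigcap_k(C_k\cup V_k)$ is Baire. Work inside $F=cl(A)$. The open set $O_k=F\smallsetminus cl(V_k\cap F)$ is included in $C_k$, since its dense subset $A\cap O_k$ is. So $A$ contains the intersection of the dense open subsets $O_k\cup(V_k\cap F)$ of $F$. That intersection is a dense Baire subspace of $A$, hence $A$ is Baire.

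If $f$ is an open continuous surjection and $F$ is closed in its codomain, then $f^{-1}(F)\to F$ is again an open continuous surjection. Such maps preserve the Baire property. ∎

**Proposition 5.2.** If every $X_n$ has a $\mathbf\Pi^0_2$ diagonal and $P=\prod_nX_n^{\mathbb N}$ is completely Baire, then every $\omega$-system on the spaces $X_n$ is exact.

*Proof.* The claim is trivial if some $X_n$ is empty or if all are singletons. Otherwise, some $X_m$ has two points $a\ne b$. Singletons of $X_m$ are $\mathbf\Pi^0_2$, being sections of the diagonal, so $X_m$ is $T_0$. Thus $\{(a,b),(b,a)\}$ is a discrete $\mathbf\Pi^0_2$ subspace of $X_m^2$, and Cantor space embeds as a $\mathbf\Pi^0_2$ subspace of $X_m^{\mathbb N}$.

Let $\mathbb N_\infty$ be the one-point compactification of $\mathbb N$. Then $\mathbb N_\infty^{\mathbb N}$ embeds as a closed subspace of Cantor space. Since $P\cong P\times X_m^{\mathbb N}$, Lemma 5.1 shows that $\prod_n(X_n^{\mathbb N}\times\mathbb N_\infty)$ is completely Baire.

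Define $s_n\colon X_n^{\mathbb N}\times\mathbb N_\infty\to X_{n\bot}$ by $s_n(y,k)=y_k$ and $s_n(y,\infty)=\bot$. This is a continuous surjection. To see that it is open, let $B\times O$ be a non-empty basic open set. If $\infty\notin O$, its image is a union of projections of $B$. If $\infty\in O$, then $O$ contains a coordinate that $B$ does not constrain, and the image is all of $X_{n\bot}$. The product of the maps $s_n$ is therefore an open continuous surjection, and $\prod_nX_{n\bot}$ is completely Baire.

The telescope is defined in that product by three kinds of conditions:

- $z_0\ne\bot$;
- if $z_{n+1}\ne\bot$, then $z_n\ne\bot$;
- if $z_n,z_{n+1}\neq\bot$, then $(z_n,p_{n,n+1}(z_{n+1}))$ is on the diagonal of $X_n$.

Each defines a $\mathbf\Pi^0_2$ set. We conclude by Lemma 5.1 and Proposition 4.2. ∎

**Theorem 5.3.** Let $\mathcal C$ be a class of spaces with $\mathbf\Pi^0_2$ diagonals, for instance of Hausdorff or of second-countable $T_0$ spaces. Assume that $\mathcal C$ contains $\mathbb N$ and is closed under finite products and open subspaces. The following are equivalent:

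1. every countable product of spaces of $\mathcal C$ is completely Baire;
2. every functor of Groups I and II preserves $\omega$-limits over $\mathcal C$;
3. $\mathcal H$ preserves $\omega$-limits over $\mathcal C$.

*Proof.* $1\Rightarrow2$ follows from Propositions 5.2 and 3.3, and $2\Rightarrow3$ is trivial. For $3\Rightarrow1$, apply Proposition 4.3 to the system of finite partial products. ∎

One might hope for a condition on individual spaces instead. The next example shows that none exists. It is a Bernstein-type construction, in the tradition of Sparre Andersen and Jessen [17] and of Aarts and Lutzer [1]. Non-Polish separable metrizable spaces with completely Baire countable powers were already known, see [18].

**Example 5.4.** *There are dense subspaces $X_0\supseteq X_1\supseteq\cdots$ of $[0,1]$, with empty intersection, such that every $X_n^{\mathbb N}$ is completely Baire.*

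Call a *task* any sequence $(f_j)_{j\in\mathbb N}$ of continuous injections from open subsets of Cantor space to $[0,1]$. Enumerate the pairs of a task and an integer $n$ in order type $\mathfrak c=2^{\aleph_0}$. At each step fewer than $\mathfrak c$ reals have been used. By injectivity, there is a point $x$ of Cantor space such that no defined value $f_j(x)$ has been used. Put all those values into a set $A_n$.

The sets $A_n$ are pairwise disjoint, and each meets every Cantor subset of $[0,1]$. Let $X_n=\bigcup_{k\ge n}A_k$.

Let $F$ be closed in $X_n^{\mathbb N}$, with closure $M$ in $[0,1]^{\mathbb N}$. To prove that $F$ is Baire, we show that it meets every dense $G_\delta$ subset $G$ of every non-empty open subset $O$ of $M$. An isolated point of $O$ would lie in $F\cap G$, so we may assume that $G$ is a perfect Polish space.

Let $O_j$ be the union of the open subsets of $M$ on which the $j$th coordinate is constant, and let $N_j=M\smallsetminus cl(O_j)$. Shrinking $G$, we assume that $G\subseteq O_j\cup N_j$ for all $j$. By the definition of $N_j$, each relation $\{(x,y)\in(G\cap N_j)^2\mid x_j=y_j\}$ is nowhere dense in $G^2$. Mycielski's theorem [13, 19.1] gives a Cantor set $K\subseteq G$ in which no two distinct points are so related.

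The coordinate maps restricted to the sets $K\cap N_j$ thus form a task. So some $x\in K$ satisfies $x_j\in A_n$ whenever $x\in N_j$. When $x\in O_j$, the value $x_j$ is the $j$th coordinate of a point of $F$. Hence $x\in M\cap X_n^{\mathbb N}=F$, as required.

Now let $\mathcal C_n$ be the class of spaces homeomorphic to $\mathbf\Pi^0_2$ subspaces of $X_n^{\mathbb N}$. It contains $X_n$ and $\mathbb N$, and satisfies the conditions of Theorem 5.3. But $(X_n)_n$ is an unrealized closed thread of the system of inclusions. So $\mathcal H$ preserves $\omega$-limits over each $\mathcal C_n$ and not over their union: *there is no largest class over which it does.*

The example also shows that Theorem 5.3 reaches beyond LCS-complete spaces. The space $X_1$ is a Bernstein set, hence neither Polish nor Lebesgue measurable. Yet every compatible sequence of continuous valuations on its finite powers extends to $X_1^{\mathbb N}$.

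The assumption on diagonals cannot be replaced by sobriety.

**Example 5.5.** Let $S=[0,1]\times\mathbb N$, where $(t,d)$ has the basic open neighborhoods
$$N((t,d),\epsilon)=\{(t,d)\}\cup\{(s,e)\mid0<|s-t|<\epsilon\}.$$
The projection to $[0,1]$ is continuous with discrete fibers, so $S$ is $T_1$ and sober. The subspaces $X_n=[0,1]\times\{n,n+1,\dots\}$ are dense, homeomorphic to $S$, and have empty intersection. They form a system that is not exact.

Nevertheless, $S^{\mathbb N}$ is completely Baire. Let $F$ be closed, let $G_k$ be open sets with $G_k\cap F$ dense in $F$, and let $B_{-1}$ be an open set that meets $F$. Choose points $x^k\in F$ and neighborhoods
$$B_k=\prod_{j\le l_k}N(x^k_j,\epsilon_k)\times\prod_{j>l_k}S\ \subseteq\ B_{k-1}\cap G_k,$$
with $l_k$ strictly increasing and $\epsilon_k\to0$. Let $t^k_j$ be the first component of $x^k_j$, and $I^k_j$ the open interval of radius $\epsilon_k$ around it. For $j\le l_{k-1}$, we take $\epsilon_k$ so small that $cl(I_j^k)\subseteq I_j^{k-1}$, and that $t_j^{k-1}\notin I_j^k$ unless $t^k_j=t_j^{k-1}$.

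Fix $j$ and consider only those $k$ with $l_k\ge j$. The limit $t=\lim_kt^k_j$ lies in every $I^k_j$. If $t=t^k_j$ for some $k$, then the sequence $(x^k_j)_k$ is constant from there on, and we let $y_j$ be its final value. Otherwise we let $y_j=(t,0)$. In both cases $y_j$ is a limit of $(x^k_j)_k$ and lies in every $N(x^k_j,\epsilon_k)$. So $y\in F\cap\bigcap_kB_k$, and $F$ is Baire.

## 6. Bounded valuations

The functors of Group II obey a weaker condition. Say that a space has the *extension property* if every bounded continuous valuation on it is the restriction of a Borel measure.

A *constructible* set is a member of the Boolean algebra generated by the open sets. It is a finite disjoint union of locally closed sets. By the Smiley–Horn–Tarski theorem [12], every bounded valuation extends uniquely to a finitely additive, non-negative measure on the constructible sets.

**Theorem 6.1.** For an admissible class $\mathcal C$, the following are equivalent:

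1. every $\omega$-limit of spaces of $\mathcal C$ has the extension property;
2. every functor of Group II preserves $\omega$-limits over $\mathcal C$;
3. some functor of Group II preserves $\omega$-limits over $\mathcal C$.

*Proof.* Total mass is constant along a thread. By rescaling and Fact 2.1(4), all functors of Group II preserve the same limits. It suffices to consider $\mathbf V_b$.

$1\Rightarrow2$. Let $(\nu_n)_n$ be a thread. The image valuations $e_n[\nu_n]$ on the telescope $Z$ increase, since $e_n\circ p_{n,n+1}\le e_{n+1}$. Their supremum $\mu$ is a bounded continuous valuation with $\mu(\pi_n^{-1}(U))=\nu_n(U)$ for all $U\in\mathcal OX_n$. By Lemma 4.1(1), $\mu$ extends to a Borel measure $m$. Every $W_n$ has full measure, hence so does $X$.

For $U\in\mathcal OX$, put $\nu(U)=m(U)$. This equals $\mu(O)$ for any open $O\subseteq Z$ with $O\cap X=U$. The largest such $O$ depends monotonically on $U$, so $\nu$ inherits Scott-continuity from $\mu$. It realizes the thread.

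$2\Rightarrow1$. Let $\nu$ be a bounded continuous valuation on $X=\lim X_n$, extended to the constructible sets. Let $\mathcal A$ be the algebra of sets $p_n^{-1}(A)$, with $n\in\mathbb N$ and $A$ constructible in $X_n$. Every open subset of $X$ is the union of an increasing sequence of open members of $\mathcal A$. By Carathéodory's theorem, it is therefore enough to prove that $\nu$ is countably additive on $\mathcal A$.

So let $(B_n)_n$ be a decreasing sequence in $\mathcal A$ with $c=\inf_n\nu(B_n)>0$. We show that $\bigcap_nB_n\ne\emptyset$. After repeating terms and prefixing copies of $X$, we may write $B_n=p_n^{-1}(A_n)$. Intersecting each $A_n$ with the preimages of the earlier ones, we may assume that $p_{n,n+1}[A_{n+1}]\subseteq A_n$.

Inductively, partition $A_n$ into finitely many locally closed pieces, so that each piece of $A_{n+1}$ is mapped into a piece of $A_n$. Let $Y_n$ be the set $A_n$, topologized as the sum of its pieces. It is homeomorphic to a locally closed subspace of $X_n\times\mathbb N$, so it belongs to $\mathcal C$. The restricted maps $Y_{n+1}\to Y_n$ are continuous.

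For constructible $E\subseteq X$, let $\rho(E)=\lim_k\nu(E\cap B_k)$. Then $\rho$ is finitely additive, $\rho\le\nu$, and $\rho(X)=\rho(B_n)=c$ for all $n$. Open subsets $O$ of $Y_n$ are constructible in $X_n$. Hence $\rho_n(O)=\rho(p_n^{-1}(O))$ defines valuations of mass $c$ on the spaces $Y_n$. They are compatible, because $\rho(X\smallsetminus B_{n+1})=0$.

We check that $\rho_n$ is Scott-continuous. Let $O$ be a directed union of open sets $O_a$ of $Y_n$, and let $D$ be a piece. Let $U_a$ be the largest open subset of $X_n$ with $U_a\cap D=O_a\cap D$. These sets are directed, and we call their union $U$. Then
$$\rho\big(p_n^{-1}((O\smallsetminus O_a)\cap D)\big)\le\nu(p_n^{-1}(U))-\nu(p_n^{-1}(U_a)),$$
which tends to $0$. There are finitely many pieces, so $\rho_n(O)=\sup_a\rho_n(O_a)$.

By assumption, $\lim Y_n$ carries a valuation of mass $c>0$, so it is non-empty. Its points lie in $\bigcap_nB_n$. ∎

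**Example 6.2.** The conditions of Theorem 6.1 are strictly weaker than those of Theorem 4.5. Let $\mathcal C$ consist of the countable $T_0$ spaces with the extension property. This class is admissible:

- a valuation on an open or closed subspace is extended by pushing it forward, extending, and restricting;
- a valuation on $X\times\mathbb N$ is the sum of its restrictions to the copies of $X$;
- on a cylinder with open part $Y$, the identity $\nu(O)=\nu(O\cap Y)+(\nu(O\cup Y)-\nu(Y))$ splits $\nu$ into valuations on $Y$ and on its complement.

All subsets of a countable $T_0$ space are Borel. So a thread of bounded valuations over $\mathcal C$ is a compatible sequence of measures on countable discrete spaces. Kolmogorov's theorem realizes it on the Polish limit of those discrete spaces, which maps continuously to the original limit. Thus $\mathbf V_b$ preserves $\omega$-limits over $\mathcal C$.

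However, regular spaces have the extension property [2]. So $\mathcal C$ contains $\mathbb Q$, which is not Baire.

## 7. Lenses and powercones

By Theorem 4.5, completely Baire limits are necessary for the functors of Group III as well. We turn to sufficiency. Note that a thread of lenses $(L_i)_i$ is itself a projective system of subspaces.

**Lemma 7.1.**

1. If $(X_i)_i$ and $(\mathbf V_\bullet X_i)_i$ are exact, then $\mathcal H^{cvx}\mathbf V_\bullet$ preserves the limit.
2. If every $X_i$ is sober and every thread of lenses is an exact system, then $\mathcal P\ell$ preserves the limit.
3. If $(X_i)_i$ is exact and every thread of lenses of $(\mathbf V_\bullet X_i)_i$ is an exact system, then $\mathcal P\ell^{cvx}\mathbf V_\bullet$ preserves the limit.

*Proof.* 1. By Proposition 3.3, $\mathbf V_\bullet X$ is the limit of the spaces $\mathbf V_\bullet X_i$, and $\mathcal H$ preserves that limit. A convex thread $(C_i)_i$ is realized by $\bigcap_i(\mathbf V_\bullet p_i)^{-1}(C_i)$, which is convex. So the comparison homeomorphism restricts to the convex sets.

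2. In a thread of lenses, each $L_i$ is compact and sober by Fact 2.1(6). The set $p_{ij}[L_j]$ is dense in $L_i$, and its upward closure contains $L_i$. Let $L=\bigcap_ip_i^{-1}(L_i)$. By Fact 2.1(2), $L$ is non-empty and compact, and $L_i\subseteq\uparrow p_i[L]$. By exactness, $L_i\subseteq cl(p_i[L])$.

Since $p_i[L]\subseteq L_i$ and $L_i$ is a lens, we obtain $\uparrow p_i[L]\cap cl(p_i[L])=L_i$. In particular every $p_i$ maps $\uparrow L\cap cl(L)$ into $L_i$. So $L$ is a lens, and it realizes the thread.

3. Apply item 2 to the sober spaces $\mathbf V_\bullet X_i$, and argue as in item 1. ∎

**Theorem 7.2.** Let $\mathcal C$ be an admissible class. In each of the following cases, $T$ preserves $\omega$-limits over $\mathcal C$ if and only if all those limits are completely Baire:

1. $T=\mathcal P\ell^{\mathrm q}$, and the spaces of $\mathcal C$ are sober;
2. $T=\mathcal P\ell$, the spaces of $\mathcal C$ are sober, and $\mathcal C$ is closed under compact saturated subspaces;
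3. $T=\mathcal H^{cvx}\mathbf V_\bullet$, and $\mathcal C$ is closed under $\mathbf V_\bullet$;
4. $T=\mathcal P\ell^{cvx}\mathbf V_\bullet$, and $\mathcal C$ is closed under $\mathbf V_\bullet$ and under compact saturated subspaces.

*Proof.* Combine Theorem 4.5 with Fact 2.1(4) and Lemma 7.1. In cases 2 and 4, lenses belong to $\mathcal C$ because they are closed subspaces of compact saturated subspaces. ∎

We now specialize to the usual classes of spaces.

**Lemma 7.3.** If $X$ is LCS-complete, then so is $\mathbf V_\bullet X$.

*Proof.* Write $X$ as the intersection of a decreasing sequence of open subsets $O_n$ of a locally compact sober space. It is their limit, so $\mathbf VX\cong\lim\mathbf VO_n$ by Propositions 4.6 and 3.3. This is LCS-complete by Fact 2.1(5) and Lemma 4.1(2). Finally, $\mathbf V_{\le1}X$ is closed in $\mathbf VX$, and $\mathbf V_1X$ is $G_\delta$ in $\mathbf V_{\le1}X$. Closed and $G_\delta$ subspaces inherit LCS-completeness. ∎

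**Theorem 7.4.** Every functor of Groups I and II, and every Hoare powercone functor, preserves the limit of a projective system if:

1. it is an ep-system,
2. or its spaces are sober and its bonding maps are proper,
3. or it is an $\omega$-system of LCS-complete spaces.

Moreover, $\mathcal P\ell$ and $\mathcal P\ell^{cvx}\mathbf V_\bullet$ preserve all $\omega$-limits of quasi-Polish spaces.

*Proof.* Each condition implies exactness, by Fact 2.1(3) and Proposition 4.6. Each passes to the system $(\mathbf V_\bullet X_i)_i$: the first because $\mathbf V_\bullet$ is monotonic on maps, the second by Fact 2.1(5), and the third by Lemma 7.3. Apply Proposition 3.3 and Lemma 7.1(1).

If $X_n$ is quasi-Polish, then $\mathbf V_\bullet X_n$ is LCS-complete. It is also second-countable: the sets $[U>r]$, with $r$ rational and $U$ a finite union of members of a countable base, form a subbase. Compact saturated subsets of second-countable spaces are $G_\delta$. So all lenses of $X_n$ and of $\mathbf V_\bullet X_n$ are LCS-complete. We conclude by Proposition 4.6 and Lemma 7.1(2) and (3). ∎

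Case 1 is already in [10]. Cases 2 and 3 remove all assumptions of consonance, compactness and boundedness from Theorems 4.3, 13.5, 13.8 and Corollary 14.3 there, and weaken local compactness to LCS-completeness. The earlier result on Plotkin powercones [10, Theorem 15.4] requires proper bonding maps.

The extra assumptions made for $\mathcal P\ell$ cannot be dropped.

**Example 7.5.** *$\mathcal P\ell$ does not preserve $\omega$-limits of locally compact sober spaces.* Enumerate $\mathbb Q$ as $(q_n)_n$, and let $R_n=\mathbb R\smallsetminus\{q_0,\dots,q_{n-1}\}$ and $A=\mathbb R\smallsetminus\mathbb Q$. Give the powerset $\mathcal P(A)$ its Scott topology, and let
$$X_n=\{(x,B)\in R_{n\bot}\times\mathcal P(A)\mid x\notin B\},$$
with inclusions as bonding maps. The complement of $X_n$ is the union of the locally closed sets $\{a\}\times\{B\mid a\in B\}$, $a\in A$. So $X_n$ is sober by Fact 2.1(6).

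Let $B_0$ range over the finite subsets of $B$. A point $(\bot,B)$ has a base of compact neighborhoods $\uparrow(\bot,B_0)$. A point $(x,B)$ with $x\neq\bot$ has a base of compact neighborhoods $\uparrow(K\times\{B_0\})$, where $K$ is a compact neighborhood of $x$ in $R_n\smallsetminus B_0$. So $X_n$ is locally compact.

The lenses $L_n=\uparrow(\bot,A)=(\mathbb Q\cap R_n)_\bot\times\{A\}$ form a thread, since $L_{n+1}$ is dense in $L_n$ and contains its least point. A realizing lens would be included in $\bigcap_nL_n$, a singleton. Its images would then be singletons, which is a contradiction.

**Example 7.6.** *$\mathcal P\ell$ does not preserve limits of uncountable ep-systems of quasi-Polish spaces.* We adapt Waterhouse's empty limit [20]. Let $A$ be uncountable. For finite $J\subseteq A$, let $X_J$ consist of the pairs $(B,s)$, where $B\subseteq J$ and $s$ is either $\bot$ or an injection $B\to\mathbb N$. Put $(B,s)\le(B',s')$ if $B\subseteq B'$ and either $s=\bot$ or $s'$ is an injection extending $s$.

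This countable poset has finite height. It is thus an $\omega$-algebraic dcpo, hence quasi-Polish. The restrictions $(B,s)\mapsto(B\cap J,s|_{B\cap J})$, where $\bot$ restricts to $\bot$, form an ep-system together with the inclusions.

The lenses $L_J=\uparrow(J,\bot)$ are mapped onto one another, so they form a thread. There is no injection $A\to\mathbb N$, so $\lim L_J$ is the single point $((J,\bot))_J$. As above, the thread is not realized.

Consequently, the quasi-Polish case of [10, Corollary 9.12(1)] needs a countability assumption on the index set. Its proof uses that the limit is quasi-Polish.

**Remark 7.7.** The quasi-lenses of a Hausdorff space are the pairs $(K,K)$ with $K$ non-empty and compact [10, Lemma 9.2]. By Fact 2.1(1) and (2), $\mathcal P\ell^{\mathrm q}$ therefore preserves all projective limits of Hausdorff spaces; compare Zenor [21]. The functor $\mathcal H$ does not, by Example 5.4 or [10, Example 7.12]. So the second question of [10, Section 16] has a negative answer, as conjectured there.

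## 8. Projective limits of consonant spaces

A space $Y$ is *consonant* if every member of a Scott-open family $\mathcal U\subseteq\mathcal OY$ contains a compact set all of whose open neighborhoods are in $\mathcal U$. It is *$\odot$-consonant* if all finite sums of copies of $Y$ are consonant.

The third question of [10] asks whether limits of $\odot$-consonant sober spaces remain $\odot$-consonant when the bonding maps are not proper. They do not. The ingredients are classical: $k_\omega$-spaces are consonant, and sums of consonant spaces need not be [7, 15].

**Proposition 8.1.** There is an $\omega$-system of countable, Hausdorff, $\odot$-consonant spaces whose limit is not consonant.

*Proof.* Let $S=(\mathbb N\times\mathbb N)\cup\{\infty\}$ be the sequential fan. Its points other than $\infty$ are isolated. The neighborhoods $U$ of $\infty$ are the sets containing $\infty$ that omit only a finite number $f_U(i)$ of points of each spine $\{i\}\times\mathbb N$. Let $X_n=S\sqcup\mathbb N^n$, with the evident projections. The limit is $S\sqcup\mathbb N^{\mathbb N}$.

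Let $U$ be open in a finite sum of copies of $X_n$. It is the union of an increasing sequence of compact sets $K_m$ such that a subset of $U$ is open whenever all its traces on the $K_m$ are relatively open. Suppose that $U$ belongs to a Scott-open family $\mathcal U$ and that each $K_m$ has an open neighborhood $V_m\notin\mathcal U$. The sets $U\cap\bigcap_{l\ge m}V_l$ are then open, lie outside $\mathcal U$, and increase to $U$. This is impossible, so $X_n$ is $\odot$-consonant.

In the limit, let $\mathcal U$ consist of the open sets $U\sqcup V$ such that $\infty\in U$ and $V$ contains the compact set $K_U=\{g\in\mathbb N^{\mathbb N}\mid g\le f_U\}$. If $U$ is a directed union of neighborhoods $U_a$ of $\infty$, then $K_U$ is the filtered intersection of the compact sets $K_{U_a}$. Hence $\mathcal U$ is Scott-open. It contains the whole space.

A compact set misses some spine $\{i\}\times\mathbb N$, and its part in $\mathbb N^{\mathbb N}$ lies in $V=\{g\mid g(i)<m\}$ for some $m$. Let $U$ be $S$ minus $m$ points of that spine. Then $U\sqcup V$ is a neighborhood of the compact set that is not in $\mathcal U$. ∎

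## 9. Conclusion

Over an admissible class, the functors of Groups I and II give rise to only two preservation properties for countable limits. One is governed by Baire category and the other by the extension of valuations to measures. The functors of Group III require the first, and satisfy it under the further assumptions of Theorem 7.2.

Two questions remain.

1. Can closure under $\mathbf V_\bullet$ be dropped from Theorem 7.2(3)? For lenses, Example 7.5 shows that an extra assumption is unavoidable.
2. Is there a comparable description of the classes over which limits with arbitrary directed index sets are preserved?
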